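# Most vital unit barriers: one hole is enough for hardness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kostitsyna, Löffler, Polishchuk and Staals studied how to place segment barriers in a polygonal domain so as to lengthen the shortest path, or reduce the maximum flow, as much as possible. They solved the path problem in linear time for simple polygons, and conjectured that for unit barriers it is polynomial with any constant number of holes. We show that it is strongly NP-hard with one hole. If the number of barriers is written in binary, it is NP-hard even in domains with eleven vertices. In contrast, flow blocking with unit barriers is polynomial for any number of holes. This completes their classification of sixteen problem versions.

## 1 Introduction

We consider the following question:

> *A polygonal domain has an entry and an exit, and $K$ barriers of unit length are available. How hard is it to find the placement that makes the shortest entry–exit path longest, or the maximum entry–exit flow smallest?*

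These problems were introduced by Kostitsyna, Löffler, Polishchuk and Staals [5] as geometric counterparts of the most vital arcs problem [2]. In graphs, hardness comes from the large number of competing routes, and it persists in planar networks [9]. A domain with few holes has few routes. With no holes, [5] shows that all barriers should be lined up into one *super-barrier*, whose best position can be found in linear time. The authors conjectured that the path problem stays polynomial for unit barriers and $O(1)$ holes, since $O(1)$ super-barriers may suffice. We know of no later progress on this conjecture.

**Taxonomy.** Following [5], a version is named by three symbols. The number of holes is arbitrary (H) or constant (h). The number of barriers is arbitrary (B) or constant (b). Their lengths may differ (D) or are all equal to one (1). The conjecture concerns path-hB1. Two further gaps remain in [5]: path-HB1 is only shown to be weakly NP-hard, and flow-HB1 is only solved in pseudopolynomial time, that is, in time polynomial in the value of $K$.

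**Overview of the results.** Section 3 proves that path-hB1 is strongly NP-hard with a single hole (Theorem 7). So the conjecture fails unless P = NP, and path-HB1 and path-hBD are strongly NP-hard too. The reduction uses two features of the model of [5]: barriers may cross holes, and they may not seal off the entry.

Section 4 gives a second reduction that exploits neither feature, but needs $K$ in binary (Theorem 12). Its domain has eleven vertices, and its solutions have three super-barriers. The hard part is dividing the barriers among the three.

Section 5 solves flow-HB1 with a number of operations independent of $K$ (Theorem 13). Thus paths and flows have different complexities, which answers another question of [5]. Table 1 shows the resulting classification.

| | HBD | HB1 | hBD | hB1 | HbD, Hb1, hbD, hb1 |
|---|---|---|---|---|---|
| Path, [5] | strongly hard | weakly hard | weakly hard | open | poly |
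| Path, now | strongly hard | **strongly hard** | **strongly hard** | **strongly hard** | poly |
| Flow, [5] | strongly hard | pseudo-poly | weakly hard | poly | poly |
| Flow, now | strongly hard | **poly** | weakly hard, **pseudo-poly** | poly | poly |

*Table 1. "Hard" means NP-hard. New entries are bold.*

## 2 Preliminaries

We use the model of [5]. The domain $P$ has $n$ vertices and $h$ holes. The points $s$ and $t$ lie inside edges $S^*$ and $T^*$ of the outer boundary, and split that boundary into two chains $\mathcal B$ and $\mathcal T$. Each of $s,t$ is the middle of an arbitrarily short gap, so a barrier "at $s$" is attached to one side of the gap and does not contain $s$.

Barriers are closed segments and may cross each other and the holes. A *placement* must obey the **door rule**: the union of the barriers and the holes contains no path joining the two halves of $S^*$, or the two halves of $T^*$. We identify a placement with the union $X$ of its barriers. Let $\mathsf{SP}_X$ be the infimum of the lengths of $s$–$t$ paths in $P\setminus X$. The decision problem asks whether some placement has $\mathsf{SP}_X\ge D$.

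It does not matter whether barriers may protrude through the outer boundary. The placements we construct do not, and our upper bounds allow it. We write $|Y|$ for the length of a path or a union of segments $Y$.

**Lemma 1.** *Let $Q$ be a polygonal domain, possibly slit along a polygonal arc, with $s,t$ on its outer boundary. Let $Y\subset Q$ be a finite union of segments and $\pi$ an $s$–$t$ path in $Q$. Suppose that each component $C$ of $Y$ met by $\pi$ touches at most one component of $\partial Q$ and does not separate $s$ from $t$. Then $\pi$ can be rerouted to avoid $Y$. Up to an arbitrarily small error, each such $C$ costs at most $2|C|$, and at most $|C|$ if it misses $\partial Q$. In the bound $2|C|$, sides of edges facing a region enclosed by $C$ need not be counted.*

*Proof.* Treat the components one at a time. Thicken $C$ slightly. On the sphere, fill in all components of $\partial Q$ except the one touched by $C$ (except the outer one, if $C$ touches none). In the resulting disk, the face of the complement of $C$ containing $s$ and $t$ has a connected frontier, because $C$ is connected. The frontier follows each side of each edge of $C$ at most once. Replace the part of $\pi$ between its first and last points on the frontier by a walk along it. If $C$ misses $\partial Q$, the frontier is a cycle and we take the shorter way. The walk meets no other component. ∎

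We use two classical formulas for the perimeter of a convex set $Q$. By Cauchy's formula, $\operatorname{per}Q=\int\max_{z\in Q}\langle z,\omega\rangle\,d\omega$ over unit vectors $\omega$. By Crofton's formula, $\operatorname{per}Q$ is the measure of the lines meeting $Q$. For the same measure, the number of crossings with a curve integrates to twice its length.

**Lemma 2.** *Let $Q_0$ be a convex polygon. For $i=1,\dots,\ell$, let $Q_i$ be the convex hull of $Q_{i-1}$ and a segment of length at most $1$ that meets $Q_{i-1}$. Then $\operatorname{per}Q_\ell\le\operatorname{per}\operatorname{conv}(Q_0\cup\{z+v\})$ for some vertex $z$ of $Q_0$ and some vector $v$ with $|v|\le\ell$.*

*Proof.* Split each segment at a point of the current polygon. Each step then adds one point $z_j+\lambda_jv_j$. Here $v_j$ is a unit vector, $\lambda_j\ge0$, $\sum\lambda_j\le\ell$, and $z_j$ is a convex combination of earlier points and vertices of $Q_0$.

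Fix the $v_j$ and the coefficients of these combinations. All points become affine functions of $(\lambda_j)$, so by Cauchy's formula the final perimeter is convex in $(\lambda_j)$. It is therefore maximized with at most one $\lambda_j$ nonzero. The hull is then $\operatorname{conv}(Q_0\cup\{z_j+\lambda_jv_j\})$ with $z_j\in Q_0$. By convexity again, $z_j$ may be moved to a vertex. ∎

## 3 Strong hardness with one hole

The hole will lie just above $S^*$ and contain a tree of narrow dead-end corridors. To close a shortcut, it must be joined to $S^*$ on the left of $s$. By the door rule, barriers standing on $S^*$ to the right of $s$ then cannot touch the hole. They can, however, fill the corridors and force the path along both of their sides. A barrier attached to the hole pays off only in a vertex gadget, where it also cuts the corridors of the incident edges.

### 3.1 The construction

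**The graph.** Independent Set is NP-hard in planar graphs of maximum degree three [3]. Compute an orthogonal grid drawing [10] and scale it by $100$. Subdivide the edges at all points of $100\mathbb Z^2$. If an edge receives an odd number of new vertices, also subdivide one of its pieces at the midpoint. Subdividing an edge twice raises the independence number $\alpha$ by one. So we may start from an instance $(G_0,k_0)$ whose $m$ edges are axis-parallel segments of length $50$ or $100$.

Put $\delta=1/(20m)$ and $\varphi=\delta/20$. Rank the edges from $1$ to $m$ by the coordinate sum of their midpoints, breaking ties arbitrarily. Let $\lambda_e=0.92+\delta\cdot\operatorname{rank}(e)\le 0.97$. Let $G$ consist of $4/\varphi$ well-separated integer translates of $G_0$, each with the same values $\lambda_e$. Let $N$ be its number of vertices and let $k=4k_0/\varphi$. Then
$$\alpha(G)\ge k\quad\text{or}\quad\alpha(G)\le k-4/\varphi, \tag{1}$$
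according to the answer for $(G_0,k_0)$.

The number $K$ of barriers is defined below, and we may assume that it is large. In this section $o(1)$ refers to $K\to\infty$. Set $\zeta=K^{-5}$ and $w=\zeta^6$, and let $\psi=2\arctan\zeta^2$. Let $d=(3/5,4/5)$, and let $d^\pm$ be $d$ rotated by $\pm\psi$. The *axis* of a vertex $v$ is the ray $\{v+\lambda d:\lambda\ge0\}$.

**Vertex gadgets.** The gadget of $v$ consists of:

- two unit *legs*, from $v-0.1d^\pm$ to $v+0.9d^\pm$, crossing at $v$;
- two *wings* of length $10$, one going left from $v+0.9d^+$ and one going down from $v+0.9d^-$;
- the *chamber*, which is the solid triangle with corners $v$ and $v+(0.9-\zeta)d^\pm$.

The pieces of the legs between the chamber and the wings are the *prongs*. They have length $\zeta$.

**Sliders.** Let $e=uv$ have length $n_e$, with $u$ its left or lower end. The *core* of $e$ is the segment from $u+\lambda_ed$ to $v+(\lambda_e-\delta/10)d$. Its length lies in $[n_e-\delta/10,\ n_e-\varphi]$. The *slider* of $e$ is the core prolonged at each end by a $\delta/(5n_e)$ fraction of its length. The core with one prolongation is longer than $n_e+\delta/20$, and the whole slider is shorter than $n_e+\delta$.

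Sliders are pairwise disjoint. Indeed, those at $v$ cross its axis at least $0.9\delta$ apart and overshoot it by at most $\delta/5$. Moreover, those leaving rightward or upward cross it farther from $v$ than those leaving leftward or downward.

Sliders also miss the gadgets. Relative to $v$, the gadget lies in $\{x\le0.541,\ y\le0.721\}$. Sliders of horizontal edges have $y\ge0.736$, and those of vertical edges have $x\ge0.552$.

**The trunk.** Take the unit grid in a rectangle that contains all these objects with margin $20$. Delete every grid edge crossed by a wing or a slider, except one at the middle of each slider. The grid stays connected: the ends of a deleted edge can be joined by walking beside the slider to its middle or, if there is no slider, around the free end of the wing.

The *trunk* is a spanning tree containing all the middle edges, together with a unit *root* edge going down from the bottom of the rectangle. Let $T_0$ be its length. The trunk, the sliders and the gadgets are the *parts*, and $\Sigma$ is their union. Each slider and each gadget meets the trunk in one point, so $\Sigma$ is a tree with the chambers filled in. Put
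$$K_0=T_0+\sum_e n_e+22N,\qquad K=K_0+k+1,\qquad \Lambda=2K^3 .$$

**The domain.** The outer boundary is the rectangle $[-\Lambda,2\Lambda]\times[0,\Lambda]$, with $s=(0,0)$ and $t=(\Lambda,\Lambda)$. Its left chain is $\mathcal B$ and its right chain is $\mathcal T$. Translate $\Sigma$ so that the root ends at $(\Lambda/2,0)$. Let $\Delta$ be the triangle with corners $(0,w)$, $(\Lambda,w)$ and $(\Lambda,\Lambda/3)$. The hole $H$ is $\Delta$ minus the points at $L_\infty$-distance less than $w$ from $\Sigma$.

The hole is a simple polygon. Only $O(1)$ edge directions occur, so all coordinates are rationals with polynomially bounded numerators and a polynomially bounded common denominator.

Apart from neighborhoods of radius $\zeta/10$ of the endpoints, junctions and corners of $\Sigma$, the free space in $\Delta$ consists of $O(K)$ straight *corridors*. A chamber counts as one corridor, along its axis. Chambers have width $O(\zeta^2)$, and other corridors have width $O(w)$. Every perpendicular *cross-section* of a corridor cuts off a dead end. We measure sets of cross-sections by length along the corridors. Finally, let
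$$D_0=2\Lambda+2K_0-1.8N+1.8k .$$

### 3.2 An independent set gives a long detour

**Lemma 3.** *If $\alpha(G)\ge k$, some placement has $\mathsf{SP}_X\ge D_0-o(1)$.*

*Proof.* Let $U$ be an independent set of size $k$. Place the barriers as follows.

- Join the corner $(0,w)$ of $H$ to the left half of $S^*$ by one barrier.
- For each $v\in U$, put a barrier from $v+\zeta d$ to $v+(1+\zeta)d$. It meets $H$.
- Cover the trunk, the legs and the wings exactly.
- Line up $n_e$ barriers on the slider of each edge $e$, avoiding the axis barriers. This is possible because at most one end of $e$ is in $U$.

This uses $K$ barriers. Those of the last two kinds form a connected set that touches $S^*$ to the right of $s$ and avoids $H$ and all other barriers. So the door rule holds.

Any segment in $P$ from this set, or from the right half of $S^*$, to $H$ or to an axis barrier completes a $\mathcal B$–$\mathcal T$ connection. Hence every $s$–$t$ path crosses it. So the path travels $\Lambda-o(1)$ below $\Delta$. It crosses every covered cross-section twice, and these have measure $K_0-0.9N-o(1)$. In the chambers of $U$ it crosses each cross-section met by the axis barrier two more times. It then needs $\Lambda-o(1)$ to climb to $t$. The total is $D_0-o(1)$. ∎

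### 3.3 No placement does much better

Fix a placement $X$, clipped to the rectangle. Its components have diameter at most $K$, so by the door rule none meets both $\mathcal B$ and $\mathcal T$.

Suppose first that no component meets both $H$ and $\mathcal B$. The path from $s$ via $(-2K,0)$ to $t$ then avoids all components that meet $H$. Lemma 1 gives
$$\mathsf{SP}_X\le\sqrt2\Lambda+O(K)<D_0-3. \tag{2}$$

From now on, assume that $X$ contains an arc $\gamma$ from the left half of $S^*$ to $H$, meeting $\partial P$ only at its ends. Let $X_1$ be the union of the components that meet $H\cup\mathcal B$. Let $X_2$ be the union of those that meet $\mathcal T$, and let $X_0$ be the rest. By the door rule, $X_1$ and $X_2$ are disjoint. In particular, $X_2$ avoids $H$.

Call a cross-section *reached* if $X_2$ meets it. All cross-sections between the root and a reached one are reached. Let $R_j$ be the measure of the reached cross-sections of part $j$, and let $R=\sum_jR_j$.

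*Assign* a barrier of $X_2$ to a part if it meets cross-sections of measure at least $\zeta$ in one corridor of that part. The whole barrier then lies within $O(\zeta)$ of the corridor's line. Nearby corridors of different parts either form an angle of at least $30^\circ$ or are offset by $\Omega(\delta)$. So no barrier is assigned to two parts. If $k_j$ barriers are assigned to part $j$, then $R_j\le k_j$, up to errors that total $O(K^2\zeta)=o(1)$.

Call a gadget *full* if both wings have a reached cross-section. Let $F$ be the number of full gadgets.

**Lemma 4.** *In a full gadget, two barriers of $X_2$ coincide with the legs up to $O(\zeta^4)$. With the short side of the chamber they bound a closed triangle, the* pocket. *A barrier outside $X_2$ that meets the pocket has length at most $0.9+O(\zeta)$ inside $P$. It cuts the corridor of each incident slider within $O(\zeta)$ of the end of the core.*

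*Proof.* All cross-sections of each prong are reached, so one barrier of $X_2$ meets a set of them of measure $\Omega(\zeta/K)$. This barrier lies within $O(wK/\zeta)=O(\zeta^4)$ of the leg's line. That line enters $H$ just beyond both ends of the leg, while the barrier has unit length and avoids $H$. This proves the first claim. The two barriers cross within $O(\zeta^2)$ of $v$.

Consider the triangle spanned by their crossing point and their ends near the wings. It has diameter less than $1$. A barrier outside $X_2$ that meets the pocket must leave this triangle, and can do so only through its short side. So it has one endpoint in the triangle. It also has two points, at least $\zeta/2$ apart, within $O(\zeta^2)$ of the axis.

It follows that the barrier stays within $O(\zeta)$ of the axis and extends to distance at least $1-O(\zeta)$ from $v$. Beyond distance $0.9$ it lies in $H$, except where it crosses $O(1)$ corridors transversally. These include the corridors of all incident sliders. ∎

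Let $U$ be the set of vertices whose gadget is full and whose pocket meets a barrier outside $X_2$. Let $K_{\rm out}$ be the number of barriers at distance more than $\Lambda/4$ from $\Sigma$.

**Lemma 5.** $\mathsf{SP}_X\le2\Lambda+K+R-0.9F+0.8|U|+0.55K_{\rm out}+o(1)$.

*Proof.* We average two bounds. Both come from Lemma 1, applied to the simply connected domain obtained by slitting $P$ along $\gamma$, and to the rest of $X\cap P$. No component separates $s$ from $t$ there.

Let $\ell$ count the barriers in components that meet both $H$ and the line $x=\Lambda$. For $i=1,2$, let $\ell_i$ count the barriers in components of $X_i$ that meet $T^*$. These barriers and those forming $\gamma$ are all distinct and far from $\Sigma$. Hence $|\gamma|+\ell+\ell_1+\ell_2\le K_{\rm out}$.

*A path avoiding $X_2$.* Go left from $s$ to the foot of $\gamma$, follow $\gamma$, and walk counterclockwise along $\partial H$ to $(\Lambda,\Lambda/3)$. In the corridors, cut across unreached cross-sections as early as possible. Continue straight to $(\Lambda-\ell_2,2\Lambda/3)$, then up to $T^*$, and along $T^*$ to $t$.

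The walk to the foot of $\gamma$ and the possible walk down the hypotenuse of $\Delta$ together cost at most $1.1|\gamma|+o(1)$, because the hypotenuse has slope $1/3$. The corridors cost $2R+o(1)$. We charge the walk along $\gamma$ to $X_1$. Thus
$$\mathsf{SP}_X\le2\Lambda+2R+1.1|\gamma|+\ell_2+2|X_1\cap P|+|X_0|+o(1).$$

*A path avoiding $X_1$.* Go right along $S^*$ to just beyond $x=\Lambda+\ell$, and up to height $\Lambda/2$. Continue straight to $(\Lambda+\ell_1,2\Lambda/3)$, then up to $T^*$, and along $T^*$ to $t$.

Before rerouting, add to $X_2$ the short side of the pocket in each full gadget whose vertex is not in $U$. These segments avoid $H\cup X_0\cup X_1$. The pockets are now enclosed by $X_2$, so their inner sides are not counted. Thus
$$\mathsf{SP}_X\le2\Lambda+\ell+\ell_1+2|X_2|+|X_0|-1.8(F-|U|)+o(1).$$

Average the two bounds, and use $|X\cap P|\le K-0.1|U|+o(1)$, which follows from Lemma 4. ∎

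**Lemma 6.** $\mathsf{SP}_X\le D_0+1.8-\varphi\,(k-\alpha(G))+o(1)$.

*Proof.* Let $\mu=0.2+\varphi$. Define the *surplus* of part $j$ as $R_j-(1-\mu)k_j$, less a further $0.9$ if the part is a full gadget. The following bounds hold up to errors that total $o(1)$.

- For the trunk, $R_j\le\min(k_j,T_0)$. Its surplus is at most $\mu T_0$.
- For a slider, $R_j\le\min(k_j,n_e+\delta)$. Since $k_j$ is an integer, its surplus is at most $\mu n_e$.
- If both ends of $e$ are in $U$, Lemma 4 gives $R_j\le\min(k_j,n_e-\varphi)$. By integrality, the surplus is then at most $\mu n_e-\varphi$.
- In a full gadget, two assigned barriers meet the same chamber cross-sections, so $R_j+0.9\le\min(k_j,22)$. Its surplus is at most $22\mu-1.8$.
- In any other gadget, $R_j\le\min(k_j,11.1)$. Its surplus is at most $11.1\mu\le22\mu-1.8$.

Let $e(U)$ be the number of edges with both ends in $U$. Summing gives
$$R-0.9F\le(1-\mu)\sum_jk_j+\mu K_0-1.8N-\varphi\,e(U)+o(1).$$
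We have $\sum_jk_j+|U|+K_{\rm out}\le K$ and $|U|-e(U)\le\alpha(G)$. Also $0.8=(1-\mu)+\varphi$ and $0.55\le1-\mu$. Lemma 5 therefore yields
$$\mathsf{SP}_X\le2\Lambda+(2-\mu)K+\mu K_0-1.8N+\varphi\,\alpha(G)+o(1).$$
Substituting $K=K_0+k+1$ proves the claim. ∎

By (1), (2) and Lemmas 3 and 6, yes-instances admit a placement with $\mathsf{SP}_X\ge D_0-o(1)$, while in no-instances always $\mathsf{SP}_X\le D_0-2$. All numbers, including $K$, are polynomially bounded. Taking $D=D_0-1$ gives our main result.

**Theorem 7.** *Path-hB1 is strongly NP-hard in domains with one hole, and has no fully polynomial approximation scheme unless P = NP. The same holds for path-HB1 and path-hBD.*

## 4 Hardness with eleven vertices

We reduce from the following problem, shown to be NP-complete by Manders and Adleman [6]: given positive integers $a,b,c$, is there an integer $j$ with $|j|\le c$ and $j^2\equiv a\pmod b$? For another use of it in fixed-dimensional geometry, see [1].

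The best barrier will be a Steiner tree with three arms. Two arms close a gap, and the path must go around the third. The domain is tuned so that a continuum of such trees are almost equally good. The question is then whether one of them has almost integral arms.

Let $N\ge\max(a,b,c)$ be a sufficiently large integer of polynomial bit length. In this section $o(\cdot)$ refers to $N\to\infty$, and hidden constants are absolute. Put $M=3N^{20}$ and $\varepsilon=N^{-8}$. Let $\rho_\theta$ denote rotation by $\theta$ about the origin.

### 4.1 Lattice points near a circular arc

Define
$$Z(k_1,k_2)=\Big(\tfrac{\sqrt3}2(k_1+k_2),\ \tfrac12(k_1-k_2)\Big),\qquad\text{so that}\quad |Z|^2=k_1^2+k_1k_2+k_2^2 .$$
Let $A_1=b(M^3+2M^2)/3$ and $A_2=b(M^3-M^2)/3$. Let $g$ be the vector in the direction of $Z(A_1,A_2)$ whose length $L$ satisfies $L^2=|Z(A_1,A_2)|^2+aM^2$. Then $L=\Theta(bM^3)$, the slope of $g$ is $O(1/M)$, and $|g-Z(A_1,A_2)|=o(1)$.

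**Lemma 8.** *(i) In a yes-instance, there are positive integers $k_1,k_2$ with $\big||Z|^2-L^2\big|=O(MN^3)$ and $|Z-g|\le(c+\frac15)M$.*

*(ii) If integers $k_1,k_2$ satisfy $\big||Z|^2-L^2\big|\le M^2/4$ and $|Z-g|\le(c+\frac34)M$, the instance is a yes-instance.*

*Proof.* Write $k_1=A_1+d$ and $k_2=A_2-d-j$, where $d=Mj-i$. This is a bijection between integer pairs $(k_1,k_2)$ and $(i,j)$. Direct computation gives
$$Z-Z(A_1,A_2)=\big(-\tfrac{\sqrt3}2j,\ d+\tfrac j2\big),\qquad |Z|^2-L^2=d^2+dj+j^2-M^2(bi+a).$$
If $j=O(N)$ and $i=O(N^2)$, the last expression equals $M^2(j^2-bi-a)+O(MN^3)$. For (i), take a solution $j$ and $i=(j^2-a)/b$.

In (ii), the first identity gives $d,j=O(NM)$, and the second then gives $i=O(N^2)$. Now $|d+j/2|\le(c+\frac34)M+o(1)$ forces $|j|\le c$. Hence the integer $j^2-bi-a$ has absolute value less than $1$. ∎

### 4.2 The construction

Set
$$W=\frac{\lceil\varepsilon NL\rceil}{\varepsilon},\quad K=\frac W\varepsilon+\varepsilon W,\quad\Lambda=K^5,\quad\theta_0=\frac{(c+\frac12)M}{\lceil L\rceil},\quad\eta=N\varepsilon W\theta_0^4 .$$
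Then $K$ is an integer, and
$$L=o(W),\quad \sqrt\varepsilon\,W=o(L),\quad \eta=\Omega(N^{-6}M^4/L^3),\quad \sqrt{W\eta}=o(M^2/L). \tag{3}$$

Define the following points.

- $p=\rho_{120^\circ}g$ and $q=\rho_{60^\circ}g$. Thus $q-p=g$, and $p,q$ form an equilateral triangle with the origin.
- $l=(-W,\varepsilon W)$ and $r=(W,\varepsilon W)$.
- $s$ is the point at height $-\Lambda$ on the line through $(-K\theta_0,K)$ and $l$.
- $r'$ is the point at height $-\Lambda/2$ on the line through $(K\theta_0,K)$ and $r$.
- $t=(\frac34\varepsilon\Lambda,-\Lambda)$.

The $x$-coordinates of $s$ and $r'$ are $-(1+o(1))\varepsilon\Lambda$ and $(\frac12+o(1))\varepsilon\Lambda$.

The outer polygon is the square $[-\Lambda,\Lambda]^2$ minus the *spike*, a quadrilateral with corners $(-\varepsilon\Lambda/2,-\Lambda)$, $l$, $p$ and $(p_x,-\Lambda)$. The chain $\mathcal B$ contains the spike. The hole $H$ is the triangle $qrr'$. There are eleven vertices in all. Only $p$ and $q$ may be irrational. We round them to within $M^{-20}$; this error is negligible in every estimate below, and we suppress it.

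The polygon $C=s\,l\,p\,q\,r\,r'\,t$ is convex and contains the spike and the hole. Define
$$\Phi(Y)=\operatorname{per}\operatorname{conv}(C\cup Y)-|st|,\qquad f(w)=\Phi(\{w\}),\qquad f_0=f((0,K)).$$
The threshold $D$ is a rational number in $[f_0-2\eta,\ f_0-\eta]$. The instance has polynomial bit length, and
$$D=\Phi(\emptyset)+2K-(2+o(1))W. \tag{4}$$

For an angle $\theta$, let $u_i=\rho_{\theta+i\cdot120^\circ}(0,1)$ for $i=0,1,2$. These vectors sum to zero, and $\langle p,u_1\rangle=\langle g,u_0\rangle=-\langle q,u_2\rangle$. Hence, for all points $J$ and $w$,
$$\langle w,u_0\rangle=\langle w-J,u_0\rangle+\langle p-J,u_1\rangle+\langle q-J,u_2\rangle. \tag{5}$$
This is the classical equilateral-point construction for Steiner trees [7], written in the form of Maxwell's length formula (see [4]).

**Lemma 9.** *Let $\theta=O(\sqrt\varepsilon)$. For $\lambda=(1+o(1))K$, the derivative of $f(\lambda u_0)$ in $\lambda$ is $2-o(1)$. Moreover:*

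1. *$f(Ku_0)\le f_0+o(\eta)$;*
2. *$f(Ku_0)\ge f_0$ if $|\theta|\le(c+\frac13)M/L$;*
3. *$f(Ku_0)\le f_0-3\eta$ if $|\theta|\ge(c+\frac23)M/L$.*

*Proof.* Let $w=\lambda u_0$. The hull boundary goes from $s$ to $w$ via $l$ if $w$ is to the right of the line $sl$, and directly otherwise. The same holds symmetrically for $r'$ and $r$. So the gradient of $f$ is a sum of two almost vertical unit vectors, which gives the derivative.

Now let $\lambda=K$ and $\beta=W/\varepsilon$. The ellipse through $(0,K)$ with foci $l,r$ has equation
$$\frac{x^2}{\beta K}+\frac{(y-\varepsilon W)^2}{\beta^2}=1 .$$
At $w$, the left side equals $1+\varepsilon WK(1-\cos\theta)^2/\beta^2$. So $|lw|+|wr|$ exceeds its value at $(0,K)$ by a nonnegative amount that is $O(\varepsilon W\theta^4)$. This is $o(\eta)$ when $\theta=O(\theta_0)$.

In the range of claim 2, both $l$ and $r$ remain hull vertices, which proves that claim. In the range of claim 3, $w$ lies beyond the line $sl$ or $r'r$ by $\Omega(K|\theta|/N)$. Skipping $l$ or $r$ then saves $\Omega(K\theta^2/N^2)$, which dominates both $\varepsilon W\theta^4$ and $\eta$. Claims 3 and 1 follow. ∎

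**Lemma 10.** *In a yes-instance, some placement has $\mathsf{SP}_X\ge D$.*

*Proof.* Take $k_1,k_2$ from Lemma 8(i). Let $J$ lie above $pq$ with $|Jp|=k_1$ and $|Jq|=k_2$. By the law of cosines, $\angle pJq$ differs from $120^\circ$ by $O(\kappa)$, where $\kappa=MN^3/L^2$. Choose $\theta$ so that $-u_0$ bisects this angle, and let $w=J+(K-k_1-k_2)u_0$. Use the super-barriers $Jp$, $Jq$ and $Jw$.

By (5), $\langle w,u_0\rangle=K-O(L\kappa^2)=K-o(\eta)$. Applying (5) in the direction of $w$ gives $|w|\le K$. So $w$ makes an angle $O(\kappa)$ with $u_0$. Also
$$g=k_2u_2-k_1u_1+O(L\kappa)=\rho_\theta Z+o(1),$$
which gives $|\theta|\le(c+\frac14)M/L$. Lemma 9 now yields $f(w)\ge f_0-o(\eta)\ge D$.

Every $s$–$t$ path, closed up by the segment $st$, surrounds the spike, the barriers and the hole. Its length is therefore at least $f(w)$. ∎

### 4.3 A long detour requires almost integral arms

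**Lemma 11.** *If some placement has $\mathsf{SP}_X\ge D$, the instance is a yes-instance.*

*Proof.* Clip $X$ to the square. By the door rule, no component meets both $\mathcal B$ and $\mathcal T$. The path $s\,l\,p\,t$ lies in $P$ and has length $\Phi(\emptyset)-\Omega(\varepsilon^2\Lambda)$. If no component joined the spike to $H$, Lemma 1 would give $\mathsf{SP}_X<D$.

So let $\Gamma$ be a minimal set of barriers joining the spike to $H$, and let $m$ be their number. There is an arc $\gamma\subset\Gamma$ from the spike to $H$ that meets all of them. The set $\Gamma$ crosses the line $x=0$ and lies within $O(K/\varepsilon)$ of the origin.

Let $k$ count the barriers in components that come within distance $K^2$ of $s$ or $t$. Call all other barriers *far*, and put $\ell=K-k-m$.

**Reducing to one free tip.** Start from $Q_0=\operatorname{conv}(C\cup\Gamma)$. As long as some far barrier meets the current polygon without being contained in it, take the convex hull with that barrier. The final polygon $Q$ lies within distance $K$ of $C$. Hence $s$ and $t$ remain vertices, and the edges rising from them are almost vertical and have length at least $K^2$. Pushed slightly outward, the upper boundary of $Q$ is a path in $P$ that avoids the far barriers.

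We modify this path near $s$ and $t$ in two ways. Suppose that the components near $s$ that touch $\mathcal T$ contain $i$ barriers. Going distance $i$ along $\mathcal B$, then up by just over $i$, and then rejoining the path at distance $K^2/2$ from $s$ avoids them. This costs $(1+o(1))i$. Do the same at $t$. The second modification exchanges $\mathcal B$ and $\mathcal T$.

Apply Lemma 1 to both paths and average. Each of the $k$ barriers costs at most $3/2+o(1)$. By Lemma 2, there are a vertex $z$ of $Q_0$ and a point $w=z+v$ with $|v|\le\ell$ such that
$$D\le\Phi(\Gamma\cup\{w\})+1.6k. \tag{6}$$

**The tip points upward.** Almost every line that meets $\gamma$ but not $C$ crosses $\gamma$ twice. Also, $\Gamma$ lies within distance $1$ of $\gamma$. So Crofton's formula gives $\Phi(\Gamma)\le\Phi(\emptyset)+m+2\pi$. By Cauchy's formula, adding $w$ increases $\Phi$ by
$$\int\Big(\langle w,\omega\rangle-\max_{z'\in Q_0}\langle z',\omega\rangle\Big)_+\,d\omega .$$

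If $z\in\{s,t,r'\}$, the integrand is at most $\ell$ and vanishes outside an arc of length $\pi/2+o(1)$. Then (6) gives $D\le\Phi(\emptyset)+1.6K+2\pi$, contradicting (4).

So $z\in\Gamma\cup\{l,p,q,r\}$, and the integrand vanishes for downward $\omega$. Since $Q_0$ contains both $z$ and the origin, the integral is at most $\min(|v|+v_y,\ |w|+w_y)$. From (4) and (6),
$$m+1.6k+\min(|v|+v_y,\ |w|+w_y)\ge2K-(2+o(1))W .$$
As $|v|\le K-k-m$, we get $m+0.4k\le(2+o(1))W$ and $v_y=K-O(W)$. Thus $v_x=O(\sqrt\varepsilon K)$. Moreover $|z_x|$ and $z_y$ are at most $O(W)$. It follows that $w=|w|u_0$ for an angle $\theta=O(\sqrt\varepsilon)$, with $|w|=(1+o(1))K$.

**The hull of $C$ and $w$ contains $\Gamma$.** For some $W'=(1-o(1))W$, this hull contains all points with $|x|\le W'$ and $-\Lambda\le y\le3W$. Let $E\le m$ be the horizontal extent of $\Gamma$. If $E\le W'$, the claim holds.

Suppose $E>W'$. Widening the hull horizontally by $E-W'$ covers $\Gamma$, so
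$$\Phi(\Gamma\cup\{w\})\le f(w)+2(E-W').$$
Let $y_\Gamma$ be the larger of $L$ and the greatest height of $\Gamma$. Both ends of $\gamma$ have height at most $L$. Its length is at least $\frac{\sqrt3}2$ times its horizontal variation plus half its vertical variation. Hence $m\ge\frac{\sqrt3}2E+y_\Gamma-o(W)$, and
$$|w|\le y_\Gamma+\ell+o(W)\le K-k-\tfrac{\sqrt3}2E+o(W).$$
Lemma 9 and (6) now give $D\le f_0+(2-\sqrt3)E-2W+o(W)<f_0-W$, a contradiction. So the claim holds, and (6) becomes
$$D\le f(w)+1.6k. \tag{7}$$

**The arms are almost integral.** We have $m\ge q_x-p_x=(1-o(1))L$. If $z\in\{l,p,q,r\}$, then $\langle z,u_0\rangle\le(\frac{\sqrt3}2+o(1))L$ by (3). This gives $|w|\le K-k-L/10$, contradicting (7) and Lemma 9. So $z\in\Gamma$.

Cover $zw$ by $\ell$ collinear unit segments. With $\Gamma$ they form a connected union of $K-k$ unit segments. It contains three possibly trivial arcs $\gamma_0,\gamma_1,\gamma_2$ that share only their starting point $J$. They end at $w$, at a point $p'$ of the spike, and at a point $q'$ of $H$, respectively. Let $\tau$ be their unit tangent, and put $\sigma=K-k-|w|$. By (5),
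$$\sigma=\Big(K-k-\sum_i|\gamma_i|\Big)+\sum_i\int_{\gamma_i}\big(1-\langle\tau,u_i\rangle\big)+\langle p'-p,u_1\rangle+\langle q'-q,u_2\rangle. \tag{8}$$
The spike lies below and to the left of $p$, and $H$ lies below and to the right of $q$. So the last two terms are at least $|pp'|/3$ and $|qq'|/3$, and every term of (8) is nonnegative.

By (7) and Lemma 9, $D\le f(Ku_0)-0.3k-1.9\sigma$. Therefore
$$\sigma=O(\eta),\qquad|\theta|<(c+\tfrac23)M/L .$$

Give each of the $K-k$ segments the class $i$ for which its direction is closest to $\pm u_i$. Let $k_i$ be the size of class $i$. The segments covering $zw$ have class $0$, so $k_1,k_2\le m=O(W)$. In (8), unused length contributes in full. Length used on an arc of another class contributes at rate at least $1-\cos30^\circ$. Hence $|\gamma_i|=k_i+O(\eta)$.

By Cauchy–Schwarz, $\big|\int_{\gamma_i}(\tau-u_i)\big|\le\sqrt{2\sigma|\gamma_i|}$. So $p-J=k_1u_1+O(\sqrt{W\eta})$ and $q-J=k_2u_2+O(\sqrt{W\eta})$. Subtracting and using (3),
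$$g=\rho_\theta Z(k_1,k_2)+o(M^2/L).$$
Thus $k_1,k_2$ satisfy the conditions of Lemma 8(ii). ∎

**Theorem 12.** *With $K$ in binary, path-hB1 is NP-hard in domains bounded by an octagon and having one triangular hole.*

The barriers in Lemma 10 meet each other and $\partial P$ only at endpoints, and are far from $s$ and $t$. So Theorem 12 also holds if barriers may not cross holes or each other. It holds as well if the door rule is replaced by barrier-free disks around $s$ and $t$, of any radius between $K$ and $\Lambda/2$, since such disks imply the door rule in this domain.

## 5 A polynomial-time algorithm for flow blocking

For flows, the entry and the exit are edges of the outer boundary, and $\mathcal B,\mathcal T$ are the two chains between them. The *critical graph* is the complete graph on $\mathcal B$, $\mathcal T$ and the holes. The length $L_e$ of an edge is the distance between its two objects. The maximum flow equals the $\mathcal B$–$\mathcal T$ distance in this graph [8].

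By [5, Section 5.1], the smallest achievable flow is the minimum of $\sum_e\max(0,L_e-k_e)$ over all $\mathcal B$–$\mathcal T$ paths and all distributions of the barriers over their edges, where $k_e$ is the barrier length given to $e$. The algorithm of [5] keeps a label for every vertex and every number of barriers. We show that $O(h)$ labels per vertex suffice. As in [5], we compute with real numbers and take floors of lengths.

**Theorem 13.** *Flow-HB1 can be solved in $O(n^2+h^3)$ time, independently of $K$.*

*Proof.* Build the critical graph in $O(n^2)$ time. Let $\nu=h+2$. Let $d(v)$ be the distance from $\mathcal B$ to $v$, and let $L^*=d(\mathcal T)$.

If $K\ge L^*+\nu$, a shortest path can be covered completely. If $K\le L^*-\nu$, all barriers fit on it without waste, attaining the lower bound $L^*-K$. So assume $|K-L^*|<\nu$.

A *rounded path* gives each of its edges either $\lfloor L_e\rfloor$ barriers at cost $L_e-\lfloor L_e\rfloor$, or $\lceil L_e\rceil$ barriers at cost $0$. If it uses $\kappa$ barriers, its *value* is its cost plus $\max(0,\kappa-K)$. The least value equals the optimum. In one direction, deleting an excess barrier raises the cost by at most $1$. In the other, topping an edge up to $\lfloor L_e\rfloor$ lowers the cost by exactly $1$ per barrier.

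Rounding a shortest path down gives value less than $\nu$. So an optimal rounded path has cost less than $\nu$ and uses at most $K+\nu$ barriers. If it uses $\kappa(v)$ barriers before reaching $v$, then
$$\kappa(v)\ge d(v)-\nu,\qquad K+\nu-\kappa(v)\ge L^*-d(v)-\nu .$$
Hence $|\kappa(v)-d(v)|\le3\nu$. There are $O(\nu^2)$ such states $(v,\kappa)$, each with $O(\nu)$ transitions. Dijkstra's algorithm finds their least costs in $O(\nu^3)$ time. We return the state at $\mathcal T$ of least value. ∎

For completeness, flow-hBD with integer barrier lengths is pseudopolynomial. There are $O(1)$ paths, each with $O(1)$ edges. For each path, the subset-sum dynamic program lists all attainable vectors $(k_e)$.

## 6 Conclusion

In the model of [5], path blocking is polynomial for constantly many barriers and strongly NP-hard in all four other versions. The hardness begins with the first hole. Flow blocking is hard only when there are many barriers of different lengths.

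Our two reductions leave a question about a variant of the model. Theorem 7 needs the door rule and barriers that cross the hole, while Theorem 12 needs exponentially many barriers. If $s$ and $t$ are protected by large barrier-free zones, is there a pseudopolynomial algorithm for a constant number of holes? As in [5], membership of the path problems in NP also remains open.
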